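\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\isom}{Isom}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}_{q}}
\newcommand{\Fk}{\mathbb{F}_{2^k}}

\begin{document}

\title[Orthogonal groups in characteristic 2 as string C-groups]{A short proof that orthogonal groups in characteristic 2 are string C-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orthogonal group, symmetry, string C-group, abstract regular polytope}

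\begin{abstract}
We give an elementary proof of the theorem of Brooksbank, Ferrara and Leemans that, for $k\geq 2$, the groups $\Orth^{\pm}(2m,\Fk)$ and $\Sp(2m,\Fk)$ are string C-groups of ranks $2m$ and $2m+1$, respectively. The main step is an application of the pigeonhole principle. We also correct their statement for the field of two elements.
\end{abstract}

\maketitle

%%%%%%%
\section{introduction}
Monson and Schulte~\cite{MS1,MS2,MS3} obtained finite regular polytopes of every rank by reducing crystallographic Coxeter groups modulo odd primes. Their groups are generated by reflections $\rho_1,\ldots,\rho_d$ of a finite orthogonal space, and the central problem is to verify the {\em intersection property}
\begin{align}
\label{eq:IP}
\forall I,J\subseteq \{1,\ldots,d\} & & \la \rho_i\colon i\in I\ra
\cap \la \rho_i\colon i\in J\ra=\la \rho_i\colon i\in I\cap J\ra.
\end{align}
Following~\cite{BFL}, we say that a group is a {\em string C-group of rank $d$} if it has generating involutions $\rho_1,\ldots,\rho_d$ that satisfy both~(\ref{eq:IP}) and
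\begin{align}
\label{eq:string}
\forall i,j\in\{1,\ldots,d\} & & [\rho_i,\rho_j]\neq 1~\Longleftrightarrow~|i-j|=1.
\end{align}
Brooksbank, Ferrara and Leemans~\cite{BFL} treated characteristic 2, with {\em symmetries} (see Section~\ref{sec:symmetries}) in the role of reflections. Our purpose is to give a simpler proof of their main theorem, in the following form.

\begin{thm}
\label{thm:main}
Let $V$ be a vector space of dimension $d\geq 3$ over $\Fk$. Then $V$ carries a quadratic form $\phi$ whose isometry group $\isom(V_\phi)$ is a string C-group of rank $d$, with symmetries as its distinguished generators, if and only if $k\geq 2$ or $d\leq 5$. For any such form, $\dim V^{\perp}$ is $0$ when $d$ is even and $1$ when $d$ is odd.
\end{thm}

In~\cite[Theorem 1.4]{BFL} the condition reads simply ``$k\geq 2$''. (All references are to the arXiv version.) That statement needs the correction made above: for $k=1$ and $d=3,4,5$, the group $\Sym(d+1)$ is a full isometry group and its Coxeter generators are symmetries.

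Every string C-group is the automorphism group of an abstract regular polytope of the same rank~\cite[Section 2E]{ARP}. We can prescribe the type of $\phi$, so we also recover~\cite[Corollary 1.5]{BFL}.

\begin{coro}
\label{coro:main}
Let $k\geq 2$ and $m\geq 1$. Each of $\Orth^{+}(2m,\Fk)$ and $\Orth^{-}(2m,\Fk)$ is the automorphism group of an abstract regular polytope of rank $2m$, and $\Sp(2m,\Fk)$ is the automorphism group of one of rank $2m+1$.
\end{coro}

We keep the construction of~\cite{BFL} and its division into an intersection step and a generation step. There, intersections are found from the structure of subspace stabilizers, in cases that depend on the parity of the dimension and on the type of each radical. Generation is reduced to dimension 3, where it rests on the maximality of dihedral subgroups in $\SL(2,\Fk)$ and in an affine group. The type of $\phi$ is then found by computing an Arf invariant. Brooksbank~\cite[Proposition 2.3]{Br} later gave a shorter intersection argument for nonsingular subspaces, but relied on~\cite{BFL} for generation. He used pointwise stabilizers of perp-spaces, as Monson and Schulte had done in odd characteristic~\cite[Section 3]{MS2}.

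Here both steps come from one transitivity statement, Lemma~\ref{lem:witt}. That lemma is not new: it is a special case of Kneser's form of Witt's theorem~\cite{Kn}, and we include its short proof. It gives the intersection step by the usual Cartan--Dieudonn\'e induction, in the spirit of~\cite{MS2,Br}, with no condition on the radicals of the subspaces. It gives the generation step by a count (Lemma~\ref{lem:generate}), which we believe to be new and which works in all dimensions at once. The count also leaves one parameter of the form free, and varying that parameter produces both types. For $k\geq 2$, the only result on groups quoted in the proof of Theorem~\ref{thm:main} is the standard inductive test for~(\ref{eq:IP}).

%%%%%%%
\section{orthogonal spaces}
\label{sec:spaces}
Throughout, $q=2^k$ and $V$ is a $d$-dimensional $\F$-space with a quadratic form $\phi$. The associated bilinear form
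\[
(u,v)=\phi(u+v)+\phi(u)+\phi(v)
\]
is alternating, and $\perp$ always refers to this form on the whole of $V$. Linear maps act on the right. The {\em support} of $g\in\isom(V_\phi)$ is the subspace $[V,g]=\{v+vg\colon v\in V\}$.

\subsection{Points and lines}
Subspaces of dimension 1 and 2 are called {\em points} and {\em lines}. A nonzero vector $v$, or the point $\la v\ra$, is {\em singular} if $\phi(v)=0$ and {\em nonsingular} otherwise. We call $v$ a {\em unit vector} if $\phi(v)=1$. Squaring is a bijection of $\F$, so {\em a nonsingular point contains exactly one vector with any prescribed nonzero value of $\phi$}.

A subspace $U$ is {\em totally singular} if $\phi$ vanishes on $U$, and {\em nondegenerate} if $U\cap U^\perp=0$. A line has $q+1$ points, and at most two of them are singular unless the line is totally singular. A nondegenerate line is {\em asingular} if it has no singular point, and {\em hyperbolic} otherwise.

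\subsection{Classical groups}
\label{subsec:groups}
The following textbook facts~\cite[Chapter 11]{Ta} serve only to name the groups in Corollary~\ref{coro:main}.
\begin{enumerate}
\item[(a)] Nondegenerate forms in dimension $2m$ fall into two isometry classes, with groups $\Orth^{\pm}(2m,\F)$. If $V_0$ is nondegenerate, $M$ is a hyperbolic line and $M'$ is an asingular line, then $V_0\perp M$ and $V_0\perp M'$ lie in different classes.
\item[(b)] The group $\Orth^{\pm}(2,\F)$ is dihedral of order $2(q\mp 1)$.
\item[(c)] If $d=2m+1$ and $V^\perp$ is a nonsingular point, then $\isom(V_\phi)\cong\Sp(2m,\F)$.
\end{enumerate}

%%%%%%%
\section{symmetries and supports}
\label{sec:symmetries}
The {\em symmetry} determined by a nonsingular vector $x$ is the isometry
\begin{equation}
\label{eq:sigma}
\sigma_x\colon v\mapsto v+\frac{(v,x)}{\phi(x)}\,x.
\end{equation}
It depends only on $\la x\ra$. It is trivial if $x\in V^\perp$, and otherwise it is an involution with support $\la x\ra$. For every isometry $g$ we have $g^{-1}\sigma_xg=\sigma_{xg}$. In particular, $\sigma_x$ and $\sigma_y$ commute exactly when $(x,y)=0$. For $U\leq V$, let $\Sigma_U$ be the subgroup of $\isom(V_\phi)$ generated by all $\sigma_x$ with $x\in U$ nonsingular.

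\begin{lem}
\label{lem:witt}
Let $q\geq 4$, and let $U\leq V$ be a subspace that is not totally singular. If $x,y\in V\setminus U^\perp$ satisfy $\phi(x)=\phi(y)$ and $x+y\in U$, then $y\in x\Sigma_U$.
\end{lem}

\begin{proof}
We have $(x,x+y)=(x,y)=\phi(x+y)$. So if $(x,y)\neq 0$, then $\sigma_{x+y}\in\Sigma_U$ sends $x$ to $y$.

Suppose $(x,y)=0$. As $U$ is not a union of two proper subspaces, it has a point outside $x^\perp\cup y^\perp$. If that point is singular, join it to a nonsingular point of $U$. Of the $q+1\geq 5$ points on the resulting line, at most two are singular and at most two lie in $x^\perp\cup y^\perp$. In either case, then, there is a nonsingular $a\in U$ outside $x^\perp\cup y^\perp$. Put $x'=x\sigma_a$. Then $\phi(x')=\phi(y)$, $x'+y\in U$, and $(x',y)=(x,a)(a,y)/\phi(a)\neq 0$. Hence $\sigma_{x'+y}$ sends $x'$ to $y$, as before.
\end{proof}

It follows that membership of $\Sigma_U$ can be read off from the support.

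\begin{prop}
\label{prop:support}
Let $q\geq 4$, and suppose that $V^\perp$ contains no singular vector. If $U\leq V$ is either zero or not totally singular, then
\[
\Sigma_U=\{g\in\isom(V_\phi)\colon [V,g]\leq U\}.
\]
In particular, $\Sigma_V=\isom(V_\phi)$.
\end{prop}

\begin{proof}
Since $[V,gh]\leq[V,g]+[V,h]$, every element of $\Sigma_U$ has support in $U$. Conversely, let $[V,g]\leq U$; we use induction on $\dim U$. If $U\leq V^\perp$, then for every $v\in V$ the vector $v+vg\in V^\perp$ satisfies $\phi(v+vg)=(v,v+vg)=0$. It is therefore zero, and $g=1$.

Otherwise, choose $w\notin U^\perp$ so that the hyperplane $U'=U\cap w^\perp$ of $U$ is zero or not totally singular. This is possible: if $U\cap V^\perp\neq 0$ then any $w\notin U^\perp$ will do, while if $U\cap V^\perp=0$ then every hyperplane of $U$ has the form $U\cap w^\perp$. Now $w+wg\in U$, and $wg\notin U^\perp$ because $Ug=U$. By Lemma~\ref{lem:witt}, $wgh=w$ for some $h\in\Sigma_U$. For all $v\in V$ we then have
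\[
(v+vgh,w)=(v,w)+(vgh,wgh)=0,
\]
so $[V,gh]\leq U'$. By induction $gh\in\Sigma_{U'}$, and hence $g\in\Sigma_U$.
\end{proof}

%%%%%%%
\section{strings of symmetries}
\label{sec:string}
Let $d\geq 3$. Call unit vectors $v_1,\ldots,v_d$ of $V$ a {\em string} if $(v_i,v_j)\neq 0$ exactly when $|i-j|=1$. Equivalently, their symmetries $\sigma_i:=\sigma_{v_i}$ are involutions satisfying~(\ref{eq:string}). Given a string, write $\alpha_i=(v_i,v_{i+1})$ and, for $i\leq j$,
\[
V_{i,j}=\la v_i,\ldots,v_j\ra,\qquad G_{i,j}=\la\sigma_i,\ldots,\sigma_j\ra\leq\Sigma_{V_{i,j}}.
\]
As in~\cite[Section 4]{BFL}, any nonzero scalars $\alpha_1,\ldots,\alpha_{d-1}$ arise from a string that is a basis of $V$: fix a basis and define
\begin{equation}
\label{eq:form}
\phi(x_1v_1+\cdots+x_dv_d)=\sum_{i=1}^d x_i^2+\sum_{i=1}^{d-1}\alpha_ix_ix_{i+1}.
\end{equation}

\begin{lem}
\label{lem:rank}
For any string and any $i<j$, the functionals $(\,\cdot\,,v_r)$ with $i\leq r<j$ are linearly independent on $V_{i,j}$. Consequently $\dim(V_{i,j}\cap V_{i,j-1}^\perp)\leq 1$, and $\dim V^\perp$ is $0$ or $1$ according to whether $d$ is even or odd.
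\end{lem}

\begin{proof}
The values of these functionals at $v_{i+1},\ldots,v_j$ form a triangular matrix with diagonal $\alpha_i,\ldots,\alpha_{j-1}$. This gives the independence and the inequality. Taking $i=1$ and $j=d$, we get $\dim V^\perp\leq 1$. Finally, an alternating form has even rank.
\end{proof}

We shall take most of our scalars from the nonempty set
\[
A=\{\zeta+\zeta^{-1}\colon \zeta\in\mathbb{F}_{q^2}^{\times}~\mbox{has order}~q+1\}\subseteq\F^\times .
\]
The next lemma is the heart of the proof. It strengthens~\cite[Lemma 5.3]{BFL} by placing a condition on only one scalar.

\begin{lem}
\label{lem:generate}
Let $q\geq 4$, and let the string $v_1,\ldots,v_d$ be a basis of $V$. If $\alpha_i\in A$, then $G_{i,j}=\Sigma_{V_{i,j}}$ for all $j>i$.
\end{lem}

\begin{proof}
We use induction on $j$. Write $\alpha_i=\zeta+\zeta^{-1}$ with $\zeta$ of order $q+1$. The map $sv_i+tv_{i+1}\mapsto s+t\zeta$ identifies $V_{i,i+1}$ with $\mathbb{F}_{q^2}$, and $\phi$ with the norm $u\mapsto u^{q+1}$. Thus $V_{i,i+1}$ is asingular, and its unit vectors are the powers of $\zeta$. On these, $\sigma_i$ acts as $u\mapsto u^{-1}$ and $\sigma_{i+1}$ as $u\mapsto\zeta^2u^{-1}$. Since $q+1$ is odd, $\la\sigma_i\sigma_{i+1}\ra$ permutes them transitively. So their symmetries are all conjugate to $\sigma_i$ under $G_{i,i+1}$, which settles the case $j=i+1$.
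\smallskip

Now let $j\geq i+2$, and put
\[
H=G_{i,j},\quad W=V_{i,j},\quad U=V_{i,j-1},\quad S=\{y\in W\setminus W^\perp\colon\phi(y)=1\}.
\]
By induction, $\Sigma_U\leq H$. We will show that $H$ is transitive on $S$.

First, each $H$-orbit in $S$ spans $W$. Indeed, any $y\in S$ is moved by some $\sigma_r$ with $i\leq r\leq j$, so the span of $yH$ contains $v_r$. Since $v_r\sigma_{r\pm 1}+v_r$ is a nonzero multiple of $v_{r\pm1}$, this $H$-invariant span contains all of $v_i,\ldots,v_j$. In particular, $v_ih\notin U$ for some $h\in H$. Then $L=V_{i,i+1}h$ is an asingular line of $W$ with $L\not\leq U$ and $\Sigma_L\leq H$.

Because it spans $W$, each orbit in $S$ contains a vector $y\notin L^\perp$. Write $y=\ell+y'$ with $0\neq\ell\in L$ and $y'\in L^\perp$, and consider the ``circle''
\[
C=\{u+y'\colon u\in L,~\phi(u)=\phi(\ell)\}.
\]
It has $q+1$ elements, one for each point of $L$, and it lies in $yH$ by Lemma~\ref{lem:witt} applied to $L$. A coset of $U$ in $W$ meets $y+L$ in a coset of the nonsingular point $L\cap U$. On such a coset $\phi$ is a polynomial of degree 2, so it takes the value 1 at most twice. Hence {\em each coset of $U$ contains at most two elements of $C$}.

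Suppose that $S$ has two different orbits, and choose circles $C_1$ and $C_2$ in them. By Lemma~\ref{lem:rank}, $W\cap U^\perp$ contains at most one unit vector, so at least $2q+1$ elements of $C_1\cup C_2$ lie outside $U^\perp$. There are only $q$ cosets of $U$ in $W$, so some coset contains three of these elements. They cannot all belong to one circle. We therefore have unit vectors $x_1\in C_1$ and $x_2\in C_2$, both outside $U^\perp$, with $x_1+x_2\in U$. Lemma~\ref{lem:witt} gives $x_2\in x_1\Sigma_U\subseteq x_1H$, a contradiction. Thus $S=v_iH$, and $\sigma_y\in H$ for every $y\in S$.
\smallskip

It remains to show that $\sigma_z\in H$ when $z$ is a unit vector in $W\cap W^\perp$. Put $e=z+v_i$, so that $\phi(e)=(e,z)=0$. The vectors $z_r=z+re$, for $r\in\F^\times$, are pairwise perpendicular elements of $S$, and
\[
(v,z_r)z_r=(v,z)z+r\,[(v,z)e+(v,e)z]+r^2(v,e)e\qquad(v\in V).
\]
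Choose distinct $s,t\in\F^\times$. When we sum over $r\in\{s,t,s+t\}$, the terms in $r$ and $r^2$ cancel and $(v,z)z$ remains. Hence $\sigma_z=\sigma_{z_s}\sigma_{z_t}\sigma_{z_{s+t}}\in H$.
\end{proof}

%%%%%%%
\section{proofs of the theorem and its corollary}
\label{sec:proof}
We use the following standard test for the intersection property.

\begin{prop}[{\cite[Proposition 2E16(a)]{ARP}}]
\label{prop:IP}
Let $\rho_1,\ldots,\rho_n$ be involutions satisfying~(\ref{eq:string}). Suppose that the sequences $\rho_1,\ldots,\rho_{n-1}$ and $\rho_2,\ldots,\rho_n$ satisfy~(\ref{eq:IP}), and that the groups they generate meet in $\la\rho_2,\ldots,\rho_{n-1}\ra$. Then $\rho_1,\ldots,\rho_n$ satisfies~(\ref{eq:IP}).
\end{prop}

\begin{prop}
\label{prop:main}
Let $q\geq 4$ and $d\geq 3$. Let $\phi$ be the form~(\ref{eq:form}), where $\alpha_1,\ldots,\alpha_{d-2}\in A$ and $\alpha_{d-1}\in\F^\times$. If $V^\perp$ contains no singular vector, then $\isom(V_\phi)$ is a string C-group on the generators $\sigma_1,\ldots,\sigma_d$.
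\end{prop}

\begin{proof}
Lemma~\ref{lem:generate} and Proposition~\ref{prop:support} give $G_{1,d}=\Sigma_V=\isom(V_\phi)$. We show by induction on $j-i$ that $\sigma_i,\ldots,\sigma_j$ satisfies~(\ref{eq:IP}). This is clear for $j-i\leq 1$. For $j-i\geq 2$, an element of $G_{i,j-1}\cap G_{i+1,j}$ has support in $V_{i,j-1}\cap V_{i+1,j}=V_{i+1,j-1}$. By Proposition~\ref{prop:support} it lies in $\Sigma_{V_{i+1,j-1}}$. This group equals $G_{i+1,j-1}$: trivially if $j-i=2$, and otherwise by Lemma~\ref{lem:generate}, as then $i+1\leq d-2$. Now apply Proposition~\ref{prop:IP}.
\end{proof}

\noindent {\bf Proof of Theorem~\ref{thm:main} for $k\geq 2$.}~
The assertion about $V^\perp$ is part of Lemma~\ref{lem:rank}. For existence, fix $\alpha=\zeta+\zeta^{-1}\in A$. Then $\alpha^2=\zeta^2+\zeta^{-2}\in A$, and $\alpha\notin\mathbb{F}_2$ because $\zeta^3\neq 1$. Let $n=2r+1$ be the largest odd integer not exceeding $d$, and take
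\[
\alpha_1=\alpha^2,\qquad \alpha_2=\cdots=\alpha_{n-1}=\alpha.
\]
If $d$ is even, let the remaining scalar $\alpha_{d-1}$ be any nonzero element of $\F$. The vector
\begin{equation}
\label{eq:z}
z=\alpha^{-1}v_1+v_3+v_5+\cdots+v_n
\end{equation}
is perpendicular to $v_1,\ldots,v_n$, and $\phi(z)=\alpha^{-2}+r\neq 0$. By Lemma~\ref{lem:rank}, $V^\perp$ is the nonsingular point $\la z\ra$ when $d$ is odd, and is zero when $d$ is even. So Proposition~\ref{prop:main} applies.
\hfill $\Box$
\bigskip

\noindent {\bf Proof of Corollary~\ref{coro:main}.}~
We use facts (a)--(c) of Section~\ref{subsec:groups}. For $d=2m+1$, the group just constructed is $\Sp(2m,\F)$ by (c). By (b), the groups $\Orth^\pm(2,\F)$ are those of polygons with $q\mp1\geq 3$ sides.

Let $d=2m\geq 4$, and let $u$ be the unit vector in $\la z\ra$, with $z$ as in~(\ref{eq:z}). Then $V=V_{1,d-2}\perp\la u,v_d\ra$, where the first summand does not depend on $\alpha_{d-1}$. On the second summand,
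\[
\phi(su+tv_d)=s^2+\beta st+t^2,\qquad\mbox{where}~\beta=\alpha_{d-1}/\sqrt{\phi(z)}.
\]
By choice of $\alpha_{d-1}$ we can give $\beta$ any nonzero value. The line $\la u,v_d\ra$ is asingular for $\beta=\alpha$. It is hyperbolic for $\beta=\lambda+\lambda^{-1}$ with $\lambda\in\F\setminus\mathbb{F}_2$, since the form is then $(s+\lambda t)(s+\lambda^{-1}t)$. By (a), we obtain both $\Orth^+(2m,\F)$ and $\Orth^-(2m,\F)$.
\hfill $\Box$

%%%%%%%
\section{the field of two elements}
\label{sec:two}
Over $\mathbb{F}_2$ the only form~(\ref{eq:form}) has every $\alpha_i=1$, and it has a familiar model. Let $E$ be the space of subsets of $\{1,\ldots,d+1\}$ of even size, under symmetric difference. Put $\phi(X)=|X|/2$ modulo 2, so that $(X,Y)=|X\cap Y|$ modulo 2, and take $v_i=\{i,i+1\}$. Then $\sigma_i$ acts as the transposition $(i,i+1)$. So $G_{1,d}=\Sym(d+1)$, and on these generators it is the string C-group of the $d$-simplex.
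\medskip

\noindent {\bf Proof of Theorem~\ref{thm:main} for $k=1$.}~
Again, Lemma~\ref{lem:rank} gives the assertion about $V^\perp$.

Let $d\leq 5$. The nonsingular vectors of $E$ outside $E^\perp$ are just the 2-subsets. An isometry therefore takes $v_1,\ldots,v_d$ to distinct 2-subsets, two of which meet only when they are consecutive, and consecutive ones do meet. These are the edges of a path through all $d+1$ points, so the isometry is induced by a permutation. Thus $\isom(E_\phi)=\Sym(d+1)$, as required.

Let $d\geq 6$, and suppose that $\isom(V_\phi)=G_{1,d}$ for some form $\phi$ and some string $v_1,\ldots,v_d$. We first check that the string is a basis. If it is not, Lemma~\ref{lem:rank} shows that $V_{1,d}$ is a nondegenerate hyperplane, so $V=V_{1,d}\oplus\la z\ra$ with $z\in V^\perp$. One of $z+v_1$ and $z+v_1+v_3$ is nonsingular. Its symmetry moves $v_2$ or $v_4$, respectively, out of $V_{1,d}$. This is impossible, because $G_{1,d}$ preserves $V_{1,d}$.

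We may therefore identify $V$ with $E$. But $X=\{1,\ldots,6\}$ is nonsingular, and $\sigma_X$ sends $\{6,7\}$ to a set of size 6. So $\sigma_X\notin\Sym(d+1)$, a contradiction.
\hfill $\Box$

%%%%%%%
\section{Concluding remarks}
The freedom in the last scalar costs nothing in the application to lower ranks. For any string, $\sigma_i\sigma_{i+1}$ is trivial on $V_{i,i+1}^\perp$, and it acts on the nondegenerate line $V_{i,i+1}$ as a product of two involutions in a dihedral group of order $2(q\pm1)$. It therefore has odd order. Hence the rank reduction of Brooksbank and Leemans~\cite{BL} applies to the generators above, just as it does to those of~\cite{BFL}.

We have not considered the separate classification of low-dimensional groups in~\cite[Section 6]{BFL}, whose rank 4 construction uses involutions other than symmetries.

%%%%%%%
\begin{thebibliography}{MS3}

\bibitem[Br]{Br}
P.~A. Brooksbank, {\em On the ranks of string C-group representations for symplectic and orthogonal groups}, arXiv:1912.05512.

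\bibitem[BFL]{BFL}
P.~A. Brooksbank, J.~T. Ferrara and D. Leemans, {\em Orthogonal groups in characteristic 2 acting on polytopes of high rank}, Discrete Comput. Geom. {\bf 63} (2020), 656--669; arXiv:1709.02219.

\bibitem[BL]{BL}
P.~A. Brooksbank and D. Leemans, {\em Rank reduction of string C-group representations}, Proc. Amer. Math. Soc. {\bf 147} (2019), 5421--5426.

\bibitem[Kn]{Kn}
M. Kneser, {\em Witts Satz f\"ur quadratische Formen \"uber lokalen Ringen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 195--203.

\bibitem[McS]{ARP}
P. McMullen and E. Schulte, {\em Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem[MS1]{MS1}
B. Monson and E. Schulte, {\em Reflection groups and polytopes over finite fields, I}, Adv. in Appl. Math. {\bf 33} (2004), 290--317.

\bibitem[MS2]{MS2}
B. Monson and E. Schulte, {\em Reflection groups and polytopes over finite fields, II}, Adv. in Appl. Math. {\bf 38} (2007), 327--356.

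\bibitem[MS3]{MS3}
B. Monson and E. Schulte, {\em Reflection groups and polytopes over finite fields, III}, Adv. in Appl. Math. {\bf 41} (2008), 76--94.

\bibitem[Ta]{Ta}
D.~E. Taylor, {\em The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
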